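\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wsto}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator{\law}{Law}
\numberwithin{equation}{section}

\begin{document}

\title[Mean-field limit of sparse IF networks]{Necessary and sufficient conditions for the mean-field limit of sparse networks of integrate and fire neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jabin and Zhou derived the mean-field limit of sparse networks of integrate-and-fire neurons from the convergence of a family of tree-indexed observables at the initial time. They conjectured that this condition is also necessary for the convergence of the 1-particle distribution. In their setting, we prove that the conjecture holds, for any given sequence of networks, on an open and dense set of drifts and firing rates. We also show that it can fail for prescribed coefficients. The limit holds for all coefficients at once if and only if the initial observables converge and the weights vanish in mean square. This equivalence requires neither diffusion, nor moments, nor independence of the initial data. Finally, we identify every limit point with a solution of the extended Vlasov equation, even for correlated initial data and unbounded outgoing weights, and we approximate individual trajectories at the optimal rate.
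\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines when a large and sparsely connected network of integrate-and-fire (IF) neurons has a mean-field limit. No two neurons need have the same connections. The distribution of the membrane potentials at time zero therefore does not determine their later distribution: one must also know how the potentials are arranged along the connections.

Jabin and Zhou \cite{JZ} encoded this arrangement in \emph{observables} indexed by trees. For networks with non-degenerate noise, they proved that convergence of the initial observables propagates in time, and hence gives the limit of the 1-particle distribution. They conjectured that the same condition is necessary.

Our main contribution is this converse. A neuron only reports a weighted sum of spikes, and the dynamics only depends on a drift and a firing rate, two functions of one variable. We show that these two functions can nevertheless be chosen so as to read off every observable from 1-particle distributions. We also prove the direct statement under much weaker assumptions, so that the two halves meet in an equivalence.

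\subsection{The network and the earlier results}
Let $w_N=(w_{i,j;N})_{i,j=1}^N$ be a real matrix with zero diagonal. The potentials solve
\begin{equation}\label{eq:sde}
\begin{aligned}
X^i_t&=X^i_0+\int_0^t\mu(X^i_s)\,\rd s+\int_0^t\sigma(X^i_s)\,\rd B^i_s+\sum_{j}w_{i,j;N}Z^j_t-\int_0^tX^i_{s-}\,\rd Z^i_s,\\
Z^i_t&=\int_0^t\!\int_0^\infty \one_{\{z\le\nu(X^i_{s-})\}}\,\Pi^i(\rd z,\rd s).
\end{aligned}
\end{equation}
The Brownian motions $B^i$, the Poisson measures $\Pi^i$ of intensity $\rd z\,\rd s$, and the vector $X_0=(X^i_0)_i$ are independent. The law of $X_0$ on $\R^N$ is arbitrary. We omit $N$ from the notation for the processes. Throughout,
\begin{equation}\label{eq:coef}
\mu\ \text{is Lipschitz},\qquad \sigma,\nu\in W^{1,\infty}(\R),\qquad \nu\ge0 .
\end{equation}
This includes $\sigma=0$ and the leaky drift $\mu(x)=-x$. Since $\nu$ is bounded, \eqref{eq:sde} has a unique strong solution, built from one spike to the next. The mean-field scaling consists of bounds on the incoming and on the outgoing weights:
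\begin{align}
\sup_N\max_i\sum_j|w_{i,j;N}|&\le\Lambda,\label{eq:row}\\
\sup_N\max_j\sum_i|w_{i,j;N}|&\le\Lambda.\label{eq:col}
\end{align}

For identical weights, the limit goes back to \cite{DGLP,FL}. Jabin, Poyato and Soler \cite{JPS} introduced tree-indexed observables to treat arbitrary weights satisfying \eqref{eq:row}, \eqref{eq:col} and $\max_{i,j}|w_{i,j;N}|\to0$. Their interactions are Lipschitz, and their initial data are independent with regular densities. That method has recently been extended to non-conservative and adaptive systems \cite{GwR,Ry}.

The result that we improve is \cite[Theorem 1.6]{JZ}, which concerns \eqref{eq:sde} under the same conditions on the weights. It requires $\mu$ bounded, $\sigma$ a positive constant, and exponential moments of all the observables. Jabin, Schmutz and Zhou \cite{JSZ} later treated $\sigma=0$, including individual trajectories, for dense weights $w_{i,j;N}=O(1/N)$ and independent initial data. Zhou \cite{Zh} allowed arbitrary deterministic initial data, again for dense weights and with smooth interactions, and related the observables to fractional isomorphism of graphs. To our knowledge, the conjecture of \cite{JZ} has remained open.

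\subsection{The observables and the limiting equation}
Let $\mathcal T$ be the set of trees $T$ on the vertices $1,\dots,|T|$, rooted at $1$, in which each vertex $m\ge2$ has a parent $l<m$. We then write $(l,m)\in\mathcal E(T)$. The observables of \cite{JZ} are the signed measures on $\R^{|T|}$ given by
\begin{equation}\label{eq:obs}
\tau_N(T)(t)=\frac1N\sum_{i_1,\dots,i_{|T|}\ \mathrm{distinct}}w_{N,T}(i)\,\law\big(X^{i_1}_t,\dots,X^{i_{|T|}}_t\big),\qquad
w_{N,T}(i)=\prod_{(l,m)\in\mathcal E(T)}w_{i_l,i_m;N}.
\end{equation}
The tree with one vertex gives the 1-particle distribution $\bar f_N(t)=\frac1N\sum_i\law(X^i_t)$.

\begin{defi}
An \emph{admissible pair} $(w,f_0)$ consists of a signed Borel kernel $w(\xi,\rd\zeta)$ on $[0,1]$ and a non-negative Borel kernel $f_0(\xi,\rd x)$ from $[0,1]$ to $\R$. Their total variations are bounded in $\xi$, and $\int_0^1f_0(\xi,\R)\,\rd\xi=1$. We write $w\in\mathcal W$ if moreover $\int_0^1|w|(\xi,\rd\zeta)\,\rd\xi\le C\,\rd\zeta$ for some $C$.
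\end{defi}

The class $\mathcal W$ is that of \cite{JPS,JZ}, after the choice of a Borel version. An admissible pair determines a solution of the extended Vlasov equation
\begin{equation}\label{eq:vlasov}
\begin{gathered}
\partial_tf+\partial_x\Big(\Big[\mu+\int_0^1J_f(t,\zeta)\,w(\xi,\rd\zeta)\Big]f\Big)-\frac12\partial_x^2(\sigma^2f)+\nu f=J_f(t,\xi)\,\delta_0,\\
J_f(t,\xi)=\int_\R\nu(x)\,f(t,\xi,\rd x),\qquad f(0)=f_0 .
\end{gathered}
\end{equation}
We always mean the solution given by the laws of the associated nonlinear processes, constructed in Section~\ref{sec:networks}. In the setting of \cite{JZ}, it is the unique solution of \cite[Proposition 2.5]{JZ}. We put $\bar f(t)=\int_0^1f(t,\xi)\,\rd\xi$ and
\[
\tau_\infty(T,w,f)(t)=\int_{[0,1]^{|T|}}\bigotimes_{m=1}^{|T|}f(t,\xi_m)\prod_{(l,m)\in\mathcal E(T)}w(\xi_l,\rd\xi_m)\,\rd\xi_1 .
\]
The condition that the conjecture is about involves only $(w,f_0)$:
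\begin{equation}\label{eq:init}
\tau_N(T)(0)\wsto\tau_\infty(T,w,f)(0)\qquad\text{for all }T\in\mathcal T .
\end{equation}
Weak-* convergence is tested against $C_0(\R^{|T|})$, and $N\to\infty$ along any sequence of integers.

\subsection{Main results}
Our first theorem characterizes the mean-field limit.

\begin{thm}\label{thm:iff}
Assume \eqref{eq:row} and \eqref{eq:col}. Fix an admissible pair $(w,f_0)$, a time $t_*>0$, and any $\sigma_0\in W^{1,\infty}(\R)$, possibly zero. The following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{eq:init} holds, and $\frac1N\sum_{i,j}w_{i,j;N}^2\to0$.
\item[(b)] For all $\mu,\nu,\sigma$ satisfying \eqref{eq:coef},
\begin{equation}\label{eq:concl}
\tau_N(T)(t)\wsto\tau_\infty(T,w,f)(t)\qquad\text{for all }T\in\mathcal T,\ t\ge0 .
\end{equation}
\item[(c)] For $\sigma=\sigma_0$ and all $\mu,\nu\in C_b^\infty(\R)$ with $\nu\ge0$, we have $\bar f_N(t)\wsto\bar f(t)$ for all $t\in[0,t_*]$.
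\end{itemize}
\end{thm}

The implication (a)$\Rightarrow$(b) contains \cite[Theorem 1.6]{JZ}, without diffusion, moments or boundedness of the drift. The maximum of the weights is replaced by a mean square, and (c)$\Rightarrow$(a) shows that (a) cannot be weakened.

The bound \eqref{eq:col} can be dropped too, if each neuron is counted according to its influence. Let $|w_N|$ be the matrix of absolute values, and set
\[
r_{j;N}=\Big(\sum_lw_{j,l;N}^2\Big)^{1/2},\qquad \omega_{N,k}(j)=\frac1N\sum_i\big(|w_N|^k\big)_{i,j}.
\]
We consider the conditions
\begin{align}
\lim_{N\to\infty}\sum_j\omega_{N,k}(j)\,r_{j;N}&=0\qquad\text{for all }k\ge0,\label{eq:small}\\
\lim_{R\to\infty}\sup_N\sum_j\omega_{N,k}(j)\,\Pb(|X^j_0|>R)&=0\qquad\text{for all }k\ge0.\label{eq:tight}
\end{align}
Under \eqref{eq:row}, we have $r_{j;N}\le\Lambda$ and $r_{j;N}^2\le\Lambda\max_l|w_{j,l;N}|$, and $\omega_{N,k}$ has mass at most $\Lambda^k$. So the two conditions hold whenever $\max_{i,j}|w_{i,j;N}|\to0$ and the laws of the $X_0^j$ form a tight family. If \eqref{eq:col} also holds, then $\omega_{N,k}(j)\le\Lambda^k/N$. In that case \eqref{eq:small} is equivalent to $\frac1N\sum_{i,j}w_{i,j;N}^2\to0$, and \eqref{eq:tight} to the tightness of $\bar f_N(0)$.

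\begin{thm}\label{thm:general}
Assume \eqref{eq:row}, \eqref{eq:small} and \eqref{eq:tight}.
\begin{itemize}
\item[(i)] Every subsequence has a further subsequence along which \eqref{eq:init} holds for some admissible pair. If \eqref{eq:col} holds, one can take $w\in\mathcal W$.
\item[(ii)] Condition \eqref{eq:init} implies \eqref{eq:concl} for all coefficients satisfying \eqref{eq:coef}.
\end{itemize}
\end{thm}

Part (i) was obtained in \cite[Proposition 1.7]{JZ} for independent initial data, and the identification of the limit was left open there for correlated data. Theorem~\ref{thm:general} shows that every limit point comes from \eqref{eq:vlasov}.

The conjecture, stated after \cite[Proposition 1.7]{JZ}, does not say how the coefficients are quantified. Theorem~\ref{thm:iff} proves it when they vary. Our last theorem concerns one fixed pair of coefficients in the class used in \cite{JZ},
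\[
\mathcal C=\{(\mu,\nu)\in W^{1,\infty}(\R)^2:\ \nu\ge0\},
\]
which we equip with the $W^{1,\infty}$ norm.

\begin{thm}\label{thm:generic}
Let $\sigma$ be a positive constant and $t_*>0$.
\begin{itemize}
\item[(i)] Assume \eqref{eq:row}, \eqref{eq:small} and \eqref{eq:tight}, and fix an admissible pair $(w,f_0)$. There is an open dense set $\mathcal O\subset\mathcal C$, depending on the sequence of networks and on $(w,f_0)$, such that for each $(\mu,\nu)\in\mathcal O$:
\begin{itemize}
\item $\bar f_N(t)$ has a weak-* limit for all $t\le t_*$ if and only if $\tau_N(T)(0)$ has one for all $T$;
\item $\bar f_N(t)\wsto\bar f(t)$ for all $t\le t_*$ if and only if \eqref{eq:init} holds.
\end{itemize}
\item[(ii)] Let $(\mu,\nu)\in\mathcal C$ satisfy $\liminf_{x\to+\infty}\nu(x)>0$. There is a sequence of networks for which $\bar f_N(t)$ converges for all $t\ge0$ to the 1-particle distribution of an admissible pair, while $\tau_N(T)(0)$ has no limit for $|T|=2$. Its weights are $O(1/N)$, and its initial data are independent with uniformly bounded exponential moments.
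\end{itemize}
\end{thm}

Part (ii) covers every non-decreasing $\nu\not\equiv0$, and a dense subset of $\mathcal C$. Hence the set $\mathcal O$ in (i) cannot be all of $\mathcal C$ in general, and it cannot be chosen independently of the sequence.

The proofs do not use a hierarchy of equations. They rest on the following points.
\begin{itemize}
\item Conditionally on the initial data, the neurons are close to independent ones. This is the coupling method of \cite{Sz}, used in \cite{FL,JPS,JSZ}. It gives the limit of individual trajectories, another question raised in \cite{JZ}, at the optimal rate (Theorem~\ref{thm:traj}).
\item For bounded initial data, the law of a limiting neuron is a uniform limit of tree polynomials in these data. The algebra of trees comes from \cite{JPS}. Its use with the Stone--Weierstrass theorem follows the theory of iterated degree measures of Greb\'ik and Rocha \cite{GR}, applied to message passing networks in \cite{BLHVM}, and to sparse graphs in \cite{AGL}.
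\item The converse is the main new argument. Message passing networks are known to separate tree densities \cite{BLHVM}, but each of their layers can be chosen freely. Here we use the potential itself as a clock. Suitable coefficients turn the IF network into a phase model of Winfree type \cite{Wi}, in which weak pulses act as successive couplings of Kuramoto type \cite{Ku}. Commutators of these couplings, as in geometric control \cite{Ju}, generate all the trees.
\end{itemize}

Some questions remain. We prove genericity only for constant $\sigma>0$. We do not know whether an exceptional pair, with $\liminf_{x\to+\infty}\nu(x)=0$, could detect the observables of all sequences at once. We also give no modulus of continuity in terms of the initial observables, as \cite[Theorem 2.6]{JZ} does for $\sigma>0$.

Section~\ref{sec:estimates} states the intermediate results and deduces the three theorems. Section~\ref{sec:coupling} proves the coupling estimates, Section~\ref{sec:limit} treats the limiting observables, and Section~\ref{sec:converse} proves the converse results.

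\section{Stability and identification estimates}\label{sec:estimates}

\subsection{Networks on a general space of labels}\label{sec:networks}
A \emph{network} is a triple $(I,W,x)$. Here $I$ is a standard Borel space, $W$ is a signed Borel kernel on $I$ with $\|W\|=\sup_\xi|W|(\xi,I)<\infty$, and $x:I\to\R$ is Borel. Let $B(I)$ be the Banach algebra of bounded Borel functions with the supremum norm. We write $Wa(\xi)=\int a(\zeta)\,W(\xi,\rd\zeta)$, and $p(a)=\int a\,\rd p$ for a measure $p$ on $I$. For $T\in\mathcal T$ and $a_m\in B(I)$, define
\[
T[a_1,\dots,a_{|T|}](\xi_1)=\int_{I^{|T|-1}}\prod_{m}a_m(\xi_m)\prod_{(l,m)\in\mathcal E(T)}W(\xi_l,\rd\xi_m).
\]
This function is the product of $a_1$ and of the images under $W$ of the functions attached to the subtrees below the root. Consequently
\[
\mathcal A=\operatorname{span}\big\{T[\varphi_1(x),\dots,\varphi_{|T|}(x)]:\ T\in\mathcal T,\ \varphi_m\in C_b(\R)\big\}
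\]
is the smallest algebra that contains the functions $\varphi(x)$, $\varphi\in C_b(\R)$, and is stable under $W$. Its closure $\overline{\mathcal A}$ in $B(I)$ is also an algebra stable under $W$.

Let $k_m$ be the depth of the vertex $m$. Changing one factor at a time, and integrating out the vertices off the path from $1$ to $m$, we get
\begin{equation}\label{eq:treelip}
\big|T[a]-T[a']\big|\le C\sum_m|W|^{k_m}|a_m-a'_m|,
\end{equation}
where $C$ depends on $T$, $\|W\|$ and the norms of the $a_m,a'_m$.

Two examples will be used, each with a probability measure on the labels.
\begin{itemize}
\item The finite system gives $I_N=\R^N\times\{1,\dots,N\}$, with $W((y,i),\cdot)=\sum_jw_{i,j;N}\delta_{(y,j)}$ and $x(y,i)=y_i$. The measure $p_N$ is the product of $\law(X_0)$ and the uniform law. Note that $p_N(|W|^kb)=\sum_j\omega_{N,k}(j)\,\E\,b(X_0,j)$.
\item An admissible pair gives $I_\infty=[0,1]\times\R$, with $W((\xi,y),\rd\zeta\,\rd y')=w(\xi,\rd\zeta)f_0(\zeta,\rd y')$ and $x(\xi,y)=y$. The measure is $p_\infty=\rd\xi\,f_0(\xi,\rd y)$.
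\end{itemize}
A countable disjoint union of networks with uniformly bounded kernels is again a network. This lets us regard all the $p_N$ and $p_\infty$ as measures on one space.

The quantity $p_N(T[a])$ is a sum like \eqref{eq:obs}, but with repeated indices allowed. These are negligible under \eqref{eq:small}.

\begin{lem}\label{lem:diag}
Under \eqref{eq:row}, there is $C=C(T,\Lambda)$ such that
\[
\frac1N\sum_{i_1,\dots,i_{|T|}\ \mathrm{not\ distinct}}|w_{N,T}(i)|\le C\sum_{k<|T|}\sum_j\omega_{N,k}(j)\,r_{j;N}.
\]
\end{lem}

\begin{proof}
Fix $l<m$ and consider the terms with $i_l=i_m$. The vertex $m$ has a parent $m'$, and $l$ is not a descendant of $m$. Sum over the descendants of $m$ using \eqref{eq:row}. The index $i_m$ is determined by $i_l$, and $|w_{i_{m'},i_m;N}|\le r_{i_{m'};N}$. Now sum over the remaining vertices off the path from $1$ to $m'$. What is left is $\sum_j\omega_{N,k_{m'}}(j)r_{j;N}$, times a power of $\Lambda$.
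\end{proof}

We now define the mean-field dynamics of a network on an arbitrary interval $[0,t_*]$. Given $y\in\R$ and a Lipschitz path $H$ with $H(0)=0$, let $Y^{y,H}$ be the single neuron with cumulative input $H$:
\begin{equation}\label{eq:one}
Y_t=y+\int_0^t\mu(Y_s)\,\rd s+\int_0^t\sigma(Y_s)\,\rd B_s+H(t)-\int_0^t\!\int_0^\infty Y_{s-}\one_{\{z\le\nu(Y_{s-})\}}\,\Pi(\rd z,\rd s).
\end{equation}
Let $\mathcal H\subset C([0,t_*])$ be the compact set of such paths with Lipschitz constant at most $\|W\|\|\nu\|_\infty$. We compare paths with
\[
d_t(X,Y)=\sup_{s\le t}|X_s-Y_s|\wedge1 .
\]
In this subsection, the next one and Section~\ref{sec:coupling}, constants depend only on $t_*$, on $\|W\|$ or $\Lambda$, on the Lipschitz constant of $\mu$, and on the $W^{1,\infty}$ norms of $\sigma$ and $\nu$.

\begin{prop}\label{prop:mf}
There is a unique Borel map $\xi\mapsto H_\xi\in\mathcal H$ such that $Y^\xi=Y^{x(\xi),H_\xi}$ satisfies
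\begin{equation}\label{eq:fixed}
H_\xi(t)=\int_I\Big(\int_0^t\E\,\nu(Y^\zeta_s)\,\rd s\Big)W(\xi,\rd\zeta)\qquad\text{for all }\xi\in I,\ t\le t_*.
\end{equation}
It is the uniform limit of the Picard iterates started from $0$. Moreover:
\begin{itemize}
\item[(i)] If $\tilde Y^\xi$ corresponds to $(I,W,\tilde x)$, then $\E\,d_{t_*}(Y^\xi,\tilde Y^\xi)\le C\big(e^{C|W|}[\,|x-\tilde x|\wedge1]\big)(\xi)$.
\item[(ii)] If $\tilde Y^\xi$ corresponds to the coefficients $(\mu,\nu,0)$, then $\E\,d_{t_*}(Y^\xi,\tilde Y^\xi)\le C\|\sigma\|_\infty$, with $C$ independent of $\sigma$.
\end{itemize}
\end{prop}

For an admissible pair we set $f(t,\xi)=\int\law(Y^{(\xi,y)}_t)\,f_0(\xi,\rd y)$. The input does not depend on $y$, and It\^o's formula shows that $f$ solves \eqref{eq:vlasov} in the sense of distributions. By definition,
\begin{equation}\label{eq:taup}
\Big\langle\tau_\infty(T,w,f)(t),\bigotimes_m\varphi_m\Big\rangle=p_\infty\big(T[u_1,\dots,u_{|T|}]\big),\qquad u_m(\xi,y)=\E\,\varphi_m(Y_t^{(\xi,y)}).
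\end{equation}

\subsection{From the SDE system to independent neurons}
Let $\mathcal G$ be the $\sigma$-field generated by $X_0$. If the $X_0^i$ are independent, we may instead take $\mathcal G$ trivial. Let $\bar X^i$ solve \eqref{eq:one}, driven by $B^i$ and $\Pi^i$, with initial value $X^i_0$ and input
\[
\bar H^i(t)=\sum_jw_{i,j;N}\int_0^t\E\big[\nu(\bar X^j_s)\,\big|\,\mathcal G\big]\,\rd s .
\]
These processes are provided by Proposition~\ref{prop:mf}. In the first case we use the network $I_N$. In the second we use $\{1,\dots,N\}\times\R$ with the kernel $w_{i,j;N}\law(X_0^j)$. In both cases the $\bar X^i$ are independent given $\mathcal G$.

\begin{thm}\label{thm:traj}
Assume \eqref{eq:coef} and \eqref{eq:row}, and write $r_N=(r_{j;N})_j$. For every $N$ and $i$,
\begin{equation}\label{eq:traj}
\E\,d_{t_*}(X^i,\bar X^i)\le C\big(e^{C|w_N|}r_N\big)_i .
\end{equation}
Conversely, if $\mu=0$, $\nu=1$ and $\sigma$ is constant, then $\E\,d_{t_*}(X^i,\bar X^i)\ge c(t_*)\,(r_{i;N}\wedge1)$ for every matrix $w_N$, with $c(t_*)>0$.
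\end{thm}

In particular each error is $O(\max_{i,j}|w_{i,j;N}|^{1/2})$. Under \eqref{eq:col}, the average error is $O(\frac1N\sum_ir_{i;N})$, and this order is attained for every sequence of matrices.

\subsection{From tree functions to the dynamics, and back}
A \emph{test functional} is a bounded Borel function on c\`adl\`ag paths on $[0,t_*]$ which is Lipschitz for $d_{t_*}$. The first proposition replaces the stability estimate on the hierarchy.

\begin{prop}\label{prop:closure}
Let $(I,W,x)$ be a network and $x_R=\max(-R,\min(x,R))$. Let $Y^{\xi,R}$ be the mean-field dynamics of $(I,W,x_R)$. For every test functional $\Phi$, the function $\xi\mapsto\E\,\Phi(Y^{\xi,R})$ belongs to $\overline{\mathcal A}$.
\end{prop}

In the other direction, the 1-particle distributions determine the observables.

\begin{prop}\label{prop:ident}
Fix $\sigma\in W^{1,\infty}$ and $t_*>0$. Let $(w,f_0)$ and $(w',f'_0)$ be admissible pairs whose initial observables differ for some tree. Set
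\[
\mathcal D=\big\{(\mu,\nu)\in\mathcal C:\ \bar f(t)\ne\bar f'(t)\text{ for some }t\le t_*\big\}.
\]
\begin{itemize}
\item[(i)] The set $\mathcal D$ contains a pair of $C^\infty_b$ functions.
\item[(ii)] If $\sigma$ is a positive constant, then $\mathcal D$ is open and dense in $\mathcal C$.
\end{itemize}
\end{prop}

They also detect weights that do not vanish.

\begin{prop}\label{prop:weights}
Assume \eqref{eq:row} and statement {\rm(c)} of Theorem~\ref{thm:iff}. Then $\frac1N\sum_{i,j}w_{i,j;N}^2\to0$.
\end{prop}

\subsection{Proving the main theorems}
The two statements that are constructions, Theorem~\ref{thm:general}(i) and Theorem~\ref{thm:generic}(ii), are proved in Sections~\ref{sec:compact} and~\ref{sec:stationary}. We deduce the others here.

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
We work on the disjoint union of the $I_N$ and of $I_\infty$. By \eqref{eq:row} and \eqref{eq:tight}, the total variation measures of $\tau_N(T)(0)$ are bounded and tight. So \eqref{eq:init} holds against $C_b$ functions. With Lemma~\ref{lem:diag}, this gives $p_N(a)\to p_\infty(a)$ for $a\in\mathcal A$, hence for $a\in\overline{\mathcal A}$.

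Fix $t_*$ and test functionals $\Phi_m$. Put $u_m(\xi)=\E\,\Phi_m(Y^\xi)$ and $u_m^R(\xi)=\E\,\Phi_m(Y^{\xi,R})$. Proposition~\ref{prop:closure} gives $T[u^R]\in\overline{\mathcal A}$, so $p_N(T[u^R])\to p_\infty(T[u^R])$. By \eqref{eq:treelip} and Proposition~\ref{prop:mf}(i), for $N\le\infty$,
\[
\big|p_N(T[u]-T[u^R])\big|\le C\sum_{k<|T|}\sum_{l\ge0}\frac{C^l}{l!}\,p_N\big(|W|^{k+l}\one_{\{|x|>R\}}\big).
\]
The series converges uniformly in $N$ and $R$. Each term tends to $0$ as $R\to\infty$, uniformly in $N$, by \eqref{eq:tight}, and by dominated convergence for $N=\infty$. Hence $p_N(T[u])\to p_\infty(T[u])$.

Take now $\mathcal G$ generated by $X_0$. For distinct indices, conditional independence gives $\E\prod_m\Phi_m(\bar X^{i_m})=\E\prod_mu_m(X_0,i_m)$. Lemma~\ref{lem:diag} and \eqref{eq:traj} then yield
\[
\Big|\frac1N\sum_{i\ \mathrm{distinct}}w_{N,T}(i)\,\E\prod_m\Phi_m(X^{i_m})-p_N(T[u])\Big|\le C\sum_{k<|T|}\sum_{l\ge0}\frac{C^l}{l!}\sum_j\omega_{N,k+l}(j)\,r_{j;N}.
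\]
The last sum over $j$ is at most $\Lambda^{k+l+1}$, so the right-hand side tends to $0$ by \eqref{eq:small}. We have proved
\begin{equation}\label{eq:paths}
\frac1N\sum_{i\ \mathrm{distinct}}w_{N,T}(i)\,\E\prod_m\Phi_m(X^{i_m})\longrightarrow p_\infty(T[u]).
\end{equation}
Choose $\Phi_m(X)=\varphi_m(X_t)$ with $\varphi_m\in C_c^\infty$, and use \eqref{eq:taup}. Tensor products of such functions span a dense subspace of $C_0(\R^{|T|})$, so \eqref{eq:concl} follows.
\end{proof}

\begin{rmk}
Formula \eqref{eq:paths} is the convergence of the observables on path space. If the initial data are independent, Theorem~\ref{thm:traj} also applies with $\mathcal G$ trivial, and $\frac1N\sum_i\Phi(\bar X^i)$ then has variance $O(1/N)$. So the empirical average $\frac1N\sum_i\Phi(X^i)$ converges in $L^1$ to $\int\E\,\Phi(Y^\xi)\,p_\infty(\rd\xi)$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
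Under (a) or (c), $\bar f_N(0)$ converges weak-* to a probability measure. It is therefore tight, and \eqref{eq:tight} holds. Thus (a) implies (b) by Theorem~\ref{thm:general}(ii). Clearly (b) implies (c).

Assume (c). Proposition~\ref{prop:weights} gives the condition on the weights, and so \eqref{eq:small}. By Theorem~\ref{thm:general}(i), every subsequence has a further subsequence whose initial observables converge to those of some pair $(w',f_0')$. By Theorem~\ref{thm:general}(ii) and (c), $\bar f'=\bar f$ on $[0,t_*]$ for $\sigma=\sigma_0$ and all smooth coefficients. By Proposition~\ref{prop:ident}(i), the two pairs have the same initial observables. This proves \eqref{eq:init}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(i)]
The two ``if'' statements hold on all of $\mathcal C$ by Theorem~\ref{thm:general}. If some initial observable has no limit, there are two subsequences that satisfy \eqref{eq:init} for pairs with different observables. Let $\mathcal O_1$ be the set $\mathcal D$ of these two pairs. If all initial observables converge, let $\mathcal O_1=\mathcal C$.

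If \eqref{eq:init} fails, some subsequence converges to a pair whose observables differ from those of $(w,f_0)$. Let $\mathcal O_2$ be the set $\mathcal D$ of that pair and $(w,f_0)$. If \eqref{eq:init} holds, let $\mathcal O_2=\mathcal C$. The set $\mathcal O=\mathcal O_1\cap\mathcal O_2$ is open and dense by Proposition~\ref{prop:ident}(ii). On it, Theorem~\ref{thm:general}(ii), applied along these subsequences, gives the two ``only if'' statements.
\end{proof}

\section{The coupling estimates}\label{sec:coupling}

We use the following form of Gronwall's lemma, obtained by iteration. If $M$ is a bounded non-negative kernel, and $e(t,\xi)\ge0$ is bounded and measurable, then
\begin{equation}\label{eq:gronwall}
e(t)\le b+C\int_0^tMe(s)\,\rd s\ \text{ for all }t\le t_*\quad\Longrightarrow\quad e(t)\le e^{CtM}b .
\end{equation}

\subsection{Stability of one neuron}

\begin{lem}\label{lem:one}
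Let $X$ and $Y$ solve \eqref{eq:one} with the same $B$ and $\Pi$, with initial values $X_0,Y_0$, and with $H$ replaced by adapted c\`adl\`ag processes $U,V$ starting from $0$. Assume that $U$ and $V$ do not jump at the times of the atoms of $\Pi$ with $z\le\|\nu\|_\infty$. Then for $t\le t_*$,
\[
\E\,d_t(X,Y)\le C\,\E\big[|X_0-Y_0|\wedge1+d_t(U,V)\big].
\]
\end{lem}

\begin{proof}
Write $D_t=d_t(X,Y)$. Let $S_0$ be the first time at which exactly one of the two neurons fires, and let $S=S_0\wedge\inf\{t:|X_t-Y_t|\ge1\}$. Set
\[
A_t=\int_0^t(\mu(X_s)-\mu(Y_s))\,\rd s+\int_0^t(\sigma(X_s)-\sigma(Y_s))\,\rd B_s .
\]
Before $S_0$, the difference $X-Y$ is the increment of $A+U-V$ since the last common spike. If there has been no spike, it is $X_0-Y_0+A+U-V$. Using this up to time $t\wedge S$, we obtain
\[
D_t\le\one_{\{S_0\le t\}}+|X_0-Y_0|\wedge1+2d_t(U,V)+2\sup_{s\le t\wedge S}|A_s| .
\]
Since $\nu$ is bounded and Lipschitz,
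\[
\Pb(S_0\le t)\le\E\int_0^t|\nu(X_s)-\nu(Y_s)|\,\rd s\le C\int_0^t\E D_s\,\rd s .
\]
For $s<S$ we have $|X_s-Y_s|\le D_s$. The Burkholder--Davis--Gundy and Young inequalities therefore give
\[
2\,\E\sup_{s\le t\wedge S}|A_s|\le C\int_0^t\E D_s\,\rd s+C\,\E\Big(D_t\int_0^tD_s\,\rd s\Big)^{1/2}\le\frac12\E D_t+C\int_0^t\E D_s\,\rd s .
\]
We absorb $\frac12\E D_t$ and apply Gronwall's lemma.
\end{proof}

\subsection{The mean-field dynamics and the individual trajectories}

\begin{proof}[Proof of Proposition~\ref{prop:mf}]
By Lemma~\ref{lem:one}, $(y,H)\mapsto\E\,\Phi(Y^{y,H})$ is continuous on $\R\times\mathcal H$ for every test functional $\Phi$. So the right-hand side of \eqref{eq:fixed} defines a map $\mathcal F$ on Borel families $(H_\xi)$ in $\mathcal H$. The same lemma gives
\[
\sup_{s\le t}|(\mathcal FH)_\xi-(\mathcal FH')_\xi|(s)\le C\int_0^t\!\int_I\sup_{s'\le s}|H_\zeta-H'_\zeta|(s')\,|W|(\xi,\rd\zeta)\,\rd s .
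\]
Hence $\mathcal F^n$ has Lipschitz constant at most $C^n/n!$ for the uniform norm. This proves existence, uniqueness and the convergence of the iterates.

Put $e(t,\xi)=\E\,d_t(Y^\xi,\tilde Y^\xi)$. In both (i) and (ii), the two inputs differ on $[0,t]$ by at most $C\int_0^t|W|e(s)\,\rd s$. In case (i), Lemma~\ref{lem:one} gives $e(t)\le C(|x-\tilde x|\wedge1)+C\int_0^t|W|e(s)\,\rd s$. In case (ii), we apply the lemma with zero diffusion coefficient and include $\int\sigma(Y^\xi)\,\rd B$ in $U$. This gives $e(t)\le C\|\sigma\|_\infty+C\int_0^t|W|e(s)\,\rd s$. We conclude by \eqref{eq:gronwall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traj}]
The input $U^i=\sum_jw_{i,j;N}Z^j$ satisfies the hypothesis of Lemma~\ref{lem:one}, because $w_{i,i;N}=0$ and the $\Pi^j$ are independent. We split
\begin{align*}
U^i_t-\bar H^i(t)={}&\sum_jw_{i,j;N}\Big(Z^j_t-\int_0^t\nu(X^j_s)\,\rd s\Big)+\int_0^t\sum_jw_{i,j;N}\big(\nu(\bar X^j_s)-\E[\nu(\bar X^j_s)|\mathcal G]\big)\,\rd s\\
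&+\int_0^t\sum_jw_{i,j;N}\big(\nu(X^j_s)-\nu(\bar X^j_s)\big)\,\rd s .
\end{align*}
The first term is a sum of orthogonal martingales. By Doob's inequality, its supremum has expectation at most $2(t\|\nu\|_\infty)^{1/2}r_{i;N}$. By conditional independence, the supremum of the second has expectation at most $t\|\nu\|_\infty r_{i;N}$. With $e_i(t)=\E\,d_t(X^i,\bar X^i)$, Lemma~\ref{lem:one} thus gives
\[
e(t)\le Cr_N+C\int_0^t|w_N|\,e(s)\,\rd s,
\]
and \eqref{eq:gronwall} proves \eqref{eq:traj}.

For the lower bound, write $t=t_*$. The $Z^j$ are now independent Poisson processes of rate $1$. The event $\{Z^i_t=0\}$ has probability $e^{-t}$, and on it $X^i_t-\bar X^i_t$ equals $M=\sum_jw_{i,j;N}(Z^j_t-t)$, which is independent of that event. We have $\E M^2=tr_{i;N}^2$ and $\E M^4\le(3t^2+t)r_{i;N}^4$. By the Paley--Zygmund inequality, $M^2\ge tr_{i;N}^2/2$ with probability at least $t/(12t+4)$.
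\end{proof}

\section{The limiting observables}\label{sec:limit}

\subsection{Approximation by tree functions}

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
Call a family $(H_\xi)$ in $\mathcal H$ \emph{regular} if $\xi\mapsto H_\xi(t)$ belongs to $\overline{\mathcal A}$ for each $t$. Let $\Phi$ be a test functional. The function $(y,H)\mapsto\E\,\Phi(Y^{y,H})$ is continuous on the compact set $[-R,R]\times\mathcal H$. By the Stone--Weierstrass theorem, it is a uniform limit of polynomials in $y$ and finitely many values $H(t_1),\dots,H(t_n)$. Since $x_R\in\mathcal A$, it follows that for every regular family,
\begin{equation}\label{eq:regular}
\xi\mapsto\E\,\Phi\big(Y^{x_R(\xi),H_\xi}\big)\quad\text{belongs to }\overline{\mathcal A}.
\end{equation}
Apply this to $\Phi(Y)=\int_0^t\nu(Y_s)\,\rd s$, and recall that $W\overline{\mathcal A}\subset\overline{\mathcal A}$. We find that the Picard map of $(I,W,x_R)$ preserves regular families. The zero family is regular, so the uniform limit of the iterates is regular too. Now \eqref{eq:regular} is the claim.
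\end{proof}

\subsection{Compactness of the observables}\label{sec:compact}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Let $I$ be the disjoint union of the $I_N$, and write $W=W^+-W^-$ according to the signs of the weights. Let $\mathcal A'$ be the smallest closed subalgebra of $B(I)$ that contains $1$ and $a_0=\arctan x$ and is stable under $W^+$ and $W^-$. It is separable. Choose a dense sequence $(a_n)_{n\ge0}$ in it, starting with $a_0$.

Put $\iota(\xi)=(a_n(\xi))_n$, and let $\mathbb K$ be the closure of $\iota(I)$ in $\R^{\mathbb N}$. This is a compact metrizable space. The map $F\mapsto F\circ\iota$ is an isometry from $C(\mathbb K)$ onto $\mathcal A'$, by the Stone--Weierstrass theorem. It preserves products, and $F\ge0$ if and only if $F\circ\iota\ge0$. Through it, $W^\pm$ become positive operators on $C(\mathbb K)$. By the Riesz representation theorem, these are non-negative Borel kernels $\mathbf W^\pm$ on $\mathbb K$. Set
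\[
\mathbf W=\mathbf W^+-\mathbf W^-,\qquad\mathbf M=\mathbf W^++\mathbf W^-,\qquad\mathbf x(\kappa)=\tan\kappa_0\in[-\infty,\infty].
\]
Then $|\mathbf W|\le\mathbf M$ and $\mathbf M1\le\Lambda$.

Along a further subsequence, the images of $p_N$ under $\iota$ converge weakly to a probability measure $\pi$ on $\mathbb K$. For functions $\varphi,\varphi_m$ continuous on $[-\infty,\infty]$, we therefore have
\begin{equation}\label{eq:limitK}
p_N\big(T[(\varphi_m(x))_m]\big)\to\pi\big(T[(\varphi_m(\mathbf x))_m]\big),\qquad p_N\big(|W|^k\varphi(x)\big)\to\pi\big(\mathbf M^k\varphi(\mathbf x)\big),
\end{equation}
where the tree functions on $\mathbb K$ are built with $\mathbf W$. By the second limit and \eqref{eq:tight}, the set $\{|\mathbf x|=\infty\}$ is null for every measure $\pi\mathbf M^k$. We redefine $\mathbf x=0$ on this set. By \eqref{eq:treelip}, the first limit in \eqref{eq:limitK} is unchanged. If \eqref{eq:col} holds, then $p_N(|W|a)\le\Lambda p_N(a)$ for $a\ge0$, and so $\pi\mathbf M\le\Lambda\pi$.

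It remains to move to $[0,1]$. Equip $\mathbb K\times[0,1]$ with the probability $\pi(\rd\kappa)\,\rd s$, the kernel $\mathbf W(\kappa,\rd\kappa')\,\rd s'$ and the initial laws $\delta_{\mathbf x(\kappa)}$. The tree integrals do not change. A standard Borel space with an atomless probability measure is Borel isomorphic to $[0,1]$ with Lebesgue measure \cite[Theorem 17.41]{Ke}. Transporting the kernel and the initial laws by such an isomorphism gives an admissible pair, with $w\in\mathcal W$ under \eqref{eq:col}. Condition \eqref{eq:init} follows from \eqref{eq:limitK}, Lemma~\ref{lem:diag} and the density of the span of tensor products in $C_0(\R^{|T|})$.
\end{proof}

\section{Proofs of the converse results}\label{sec:converse}

The first three subsections prove Proposition~\ref{prop:ident}(i) by contraposition. Let $(I,W,x)$ be the disjoint union of the networks of the two pairs, and let $p,p'$ be their probability measures. Define
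\[
\mathcal S=\{a\in B(I):\ p(a)=p'(a)\}.
\]
This linear space is closed under bounded pointwise convergence. We assume that $\bar f=\bar f'$ on $[0,t_*]$ for all $\mu,\nu\in C_b^\infty$ with $\nu\ge0$. Our goal is to show that $\mathcal S$ contains all tree functions.

\subsection{Reduction to a phase model}\label{sec:phase}
We first remove the noise. The dynamics with coefficients $(\lambda\mu,\lambda\nu,\sigma)$, observed at time $t/\lambda$, has the same law as the dynamics with coefficients $(\mu,\nu,\lambda^{-1/2}\sigma)$ at time $t$. Letting $\lambda\to\infty$ and using Proposition~\ref{prop:mf}(ii), we see that $\bar f(t)=\bar f'(t)$ also for $\sigma=0$, now for every $t\ge0$. In other words, for $\sigma=0$ and all smooth coefficients,
\begin{equation}\label{eq:inS}
\big(\xi\mapsto\E\,\varphi(Y^\xi_t)\big)\in\mathcal S\qquad\text{for all }t\ge0,\ \varphi\in C_b(\R).
\end{equation}

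Fix real numbers $b_1<\dots<b_{n_*}$, and set
\[
\psi=\sum_{l=1}^{n_*}\one_{[b_l,\infty)},\qquad u^0=\psi(x)\in B(I).
\]
The function $u^0$ colors the labels by the integers $0,\dots,n_*$. The next lemma removes the resets, and turns these colors into initial phases.

\begin{lem}\label{lem:phase}
Let $g,q\in C_c^\infty(\R)$ be non-negative, with $g=0$ on $(-\infty,n_*+1]$. Let $y:[0,\infty)\to B(I)$ solve
\begin{equation}\label{eq:winfree}
\dot y=1+g(y)\,W[q(y)],\qquad y(0)=u^0 .
\end{equation}
Then $\varphi(y(t))\in\mathcal S$ for all $t\ge0$ and $\varphi\in C_c^\infty(\R)$.
\end{lem}

\begin{proof}
The vector field in \eqref{eq:winfree} is globally Lipschitz on $B(I)$, so $y$ is well defined. Let $\rho$ be a smooth probability density with compact support in $(0,1)$, and put
\[
\Psi_n(z)=\frac zn+\int\psi(z+s/n)\,\rho(s)\,\rd s .
\]
This is a smooth increasing diffeomorphism of $\R$, with derivative $1/n$ outside a compact set. Since $\psi$ is right-continuous, $\Psi_n\to\psi$ at every point. Define
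\[
\gamma_n=\Psi_n'\circ\Psi_n^{-1},\qquad K_n=n(1+\|\gamma_n\|_\infty).
\]
Let $\Theta_n$ be the solution of
\[
\Theta_n'=\gamma_n(\Theta_n)+K_n\,g(\Theta_n)
\]
that coincides with $\Psi_n$ on $\{\Psi_n\le n_*+1\}$. It is again a smooth increasing diffeomorphism with derivative $1/n$ outside a compact set. As $\psi\le n_*$, we also have $\Theta_n\to\psi$ at every point. We use \eqref{eq:inS} with the coefficients
\[
\mu_n=\frac1{\Theta_n'}\in C_b^\infty,\qquad\nu_n=\frac{q\circ\Theta_n}{K_n}\in C_c^\infty .
\]

Let $Y^{n,\xi}$ be the corresponding dynamics, and $h_n(t)=K_n^{-1}W[\E\,q(\Theta_n(Y^{n,\cdot}_t))]$ the derivative of its input. Let $z_n(t,\xi)$ solve $\dot z_n=\mu_n(z_n)+h_n$ with $z_n(0)=x$. A neuron follows $z_n$ until it first fires, so
\[
\Pb\big(Y^{n,\xi}_t\ne z_n(t,\xi)\big)\le t\|q\|_\infty/n .
\]
The phase $y_n=\Theta_n(z_n)$ therefore satisfies
\[
\dot y_n=1+\Big(g+\frac{\gamma_n}{K_n}\Big)(y_n)\;W\big[\E\,q(\Theta_n(Y^{n,\cdot}_t))\big]=1+g(y_n)\,W[q(y_n)]+O(1/n),
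\]
uniformly in $\xi$ and for $t$ in bounded intervals. The functions $g$ and $q$ are bounded and Lipschitz. Hence $e_n=|y_n-y|\wedge1$ obeys
\[
e_n(t)\le e_n(0)+\frac Cn+C\int_0^t(\mathrm{Id}+|W|)\,e_n(s)\,\rd s,
\]
with $C$ independent of $n$. We have $e_n(0)\to0$ pointwise. By \eqref{eq:gronwall} and dominated convergence, $e_n(t)\to0$ pointwise. So the functions $\E\,\varphi(\Theta_n(Y^{n,\xi}_t))$, which lie in $\mathcal S$, converge boundedly to $\varphi(y(t,\xi))$.
\end{proof}

\subsection{Successive pulses}
Let $\mathcal U=\{u\in B(I):\|u\|<n_*+1\}$, an open neighborhood of $u^0$. For $g,q\in C_c^\infty(\R)$, put $G(s)=\int g(t)q(t+s)\,\rd t$ and
\[
V_G(u)(\xi)=\int_IG\big(u(\zeta)-u(\xi)\big)\,W(\xi,\rd\zeta)=\int_\R g(t+u(\xi))\,W[q(t+u)](\xi)\,\rd t .
\]
Composition with a $C_c^\infty$ function is a smooth map of $B(I)$ into itself, so $V_G$ is a smooth vector field. For a smooth vector field $V$ and a smooth map $P$, both with values in $B(I)$, we write
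\[
(\mathsf D_VP)(u)=DP(u)[V(u)] .
\]

\begin{lem}\label{lem:pulses}
Let $n\ge0$, and let $G_m$ be built from $g_m,q_m\in C_c^\infty(\R)$ for $1\le m\le n$. Let $P_\varphi(u)=\varphi(u)$ with $\varphi\in C_c^\infty(\R)$. Then
\[
\big(\mathsf D_{V_{G_1}}\cdots\mathsf D_{V_{G_n}}P_\varphi\big)(u^0)\in\mathcal S .
\]
\end{lem}

\begin{proof}
The case $n=0$ is Lemma~\ref{lem:phase} at $t=0$. For $n\ge1$ the expression is linear in each $g_m$ and each $q_m$, so we may take them non-negative. Suppose that they are supported in $[-L,L]$, and set $L'=L+n_*+1$. For $u\in\mathcal U$ and $|t|\ge L'$, both $g_m(t+u)$ and $q_m(t+u)$ vanish.

Let $\mathcal R_{m,\varepsilon}$ be the flow from time $-L'$ to time $L'$ of
\[
\dot u=\varepsilon\,g_m(t+u)\,W[q_m(t+u)] .
\]
It is smooth in $(\varepsilon,u)$. Moreover $\mathcal R_{m,0}=\mathrm{Id}$, and $\partial_\varepsilon\mathcal R_{m,\varepsilon}(u)|_{\varepsilon=0}=V_{G_m}(u)$ for $u\in\mathcal U$.

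For small $\varepsilon_m\ge0$, apply Lemma~\ref{lem:phase} with
\[
g=\sum_{m=1}^n\varepsilon_m\,g_m(\cdot-2mL'),\qquad q=\sum_{m=1}^nq_m(\cdot-2mL').
\]
The support of $g$ lies in $[2L'-L,\infty)$, as that lemma requires. The function $u(t)=y(t)-t$ has derivative $O(\max_m\varepsilon_m)$, so it stays in $\mathcal U$ up to time $(2n+1)L'$. It is constant on $[0,L']$. On $|t-2mL'|\le L'$, only the $m$-th terms of $g$ and $q$ are active. Evaluating at time $(2n+1)L'$ and translating the test function, we obtain
\[
\varphi\big(\mathcal R_{n,\varepsilon_n}\circ\dots\circ\mathcal R_{1,\varepsilon_1}(u^0)\big)\in\mathcal S .
\]
This is a smooth function of $(\varepsilon_1,\dots,\varepsilon_n)$ with values in $B(I)$, and $\mathcal S$ is a closed subspace. So its mixed derivative $\partial_{\varepsilon_1}\cdots\partial_{\varepsilon_n}$ at $0$, which can be computed from the right, lies in $\mathcal S$. Differentiating first in $\varepsilon_n$, then in $\varepsilon_{n-1}$, and so on, gives the stated expression.
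\end{proof}

\subsection{Generating all the trees}
Write $\chi_\alpha=\one_{\{u^0=\alpha\}}$. For $\ell\in\mathbb Z$ and $d\ge0$, define a bounded symmetric $d$-linear map on $B(I)$ by
\[
\Gamma_{\ell,d}(a_1,\dots,a_d)(\xi)=\int_I\one_{\{u^0(\zeta)-u^0(\xi)=\ell\}}\prod_{m=1}^d\big(a_m(\zeta)-a_m(\xi)\big)\,W(\xi,\rd\zeta),
\]
and let $V_{\ell,d}(v)=\Gamma_{\ell,d}(v,\dots,v)$. Let $\mathcal P$ be the smallest linear space of polynomial maps $B(I)\to B(I)$ that contains all the maps $v\mapsto\chi_\alpha v^d$, $d\ge0$, and is stable under all the $\mathsf D_{V_{\ell,d}}$.

\begin{lem}\label{lem:poly}
We have $P(0)\in\mathcal S$ for every $P\in\mathcal P$.
\end{lem}

\begin{proof}
Let $g$ be a smooth probability density supported in $[-\frac18,\frac18]$. The map $Q\mapsto\int g(t)Q(t+\cdot)\,\rd t$ preserves the degree and the leading coefficient of polynomials. Hence there is a polynomial $Q$ with $\int g(t)Q(t+s)\,\rd t=s^d$.

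Take $q\in C_c^\infty$ supported in $[\ell-\frac12,\ell+\frac12]$, with $q(s)=Q(s-\ell)$ for $|s-\ell|\le\frac38$. Then $G(s)=(s-\ell)^d$ for $|s-\ell|\le\frac14$, and $G$ vanishes within distance $\frac14$ of every other integer. Since $u^0$ has integer values,
\[
V_G(u^0+v)=V_{\ell,d}(v)\qquad\text{for }\|v\|<\tfrac18 .
\]
Likewise $\varphi(u^0+v)=\chi_\alpha v^d$ for these $v$, with a suitable $\varphi\in C_c^\infty$. The operators $\mathsf D_V$ are local, so Lemma~\ref{lem:pulses} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ident}(i)]
For $a\in B(I)$, let $\partial_a$ be the derivative in the constant direction $a$. Set
\[
\mathcal V=\{a\in B(I):\ \partial_a\mathcal P\subset\mathcal P\}.
\]
For every polynomial vector field $V$, the symmetry of second derivatives gives
\[
\partial_a\mathsf D_V-\mathsf D_V\partial_a=\mathsf D_{\partial_aV}.
\]
So if $\mathsf D_V$ preserves $\mathcal P$ and $a\in\mathcal V$, then $\mathsf D_{\partial_aV}$ preserves $\mathcal P$. The field $\partial_{a_1}\cdots\partial_{a_d}V_{\ell,d}$ is the constant $d!\,\Gamma_{\ell,d}(a_1,\dots,a_d)$. Therefore, for all $\ell$ and all $d\ge0$,
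\begin{equation}\label{eq:bracket}
a_1,\dots,a_d\in\mathcal V\quad\Longrightarrow\quad\Gamma_{\ell,d}(a_1,\dots,a_d)\in\mathcal V .
\end{equation}

Let $\mathcal B$ be the span of the products $\chi_\alpha a_1\cdots a_d$, with $d\ge0$ and $a_m\in\mathcal V$. It is an algebra containing $1$, the $\chi_\alpha$ and $\mathcal V$. The constant map
\[
d!\,\chi_\alpha a_1\cdots a_d=\partial_{a_1}\cdots\partial_{a_d}(\chi_\alpha v^d)
\]
belongs to $\mathcal P$. Hence $\mathcal B\subset\mathcal S$ by Lemma~\ref{lem:poly}.

We claim that $W\mathcal B\subset\mathcal B$. Expanding the product in the definition of $\Gamma$ gives
\[
\chi_\alpha\,\Gamma_{\beta-\alpha,d}(a_1,\dots,a_d)=\sum_{S\subset\{1,\dots,d\}}(-1)^{d-|S|}\,\chi_\alpha\Big(\prod_{m\notin S}a_m\Big)\,W\Big[\chi_\beta\prod_{m\in S}a_m\Big].
\]
For $a_m\in\mathcal V$, the left-hand side is in $\mathcal B$ by \eqref{eq:bracket}. By induction on $d$, so is every term with $|S|<d$. Thus $\chi_\alpha W[\chi_\beta a_1\cdots a_d]\in\mathcal B$, and summing over $\alpha$ proves the claim.

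It follows that $\mathcal B$, and so $\mathcal S$, contains every tree function whose entries are among the $\one_{\{x\ge b_l\}}$. The points $b_l$ were arbitrary. The initial observables of the two pairs thus agree on all products of half-lines $\prod_m[c_m,\infty)$. These sets determine a finite signed measure, so the observables are equal.
\end{proof}

\subsection{Analytic dependence on the coefficients}

\begin{proof}[Proof of Proposition~\ref{prop:ident}(ii)]
Let $P_t$ now denote the heat semigroup generated by $\frac{\sigma^2}2\partial_y^2$. Let $\mathcal X$ be the Banach space of signed Borel kernels $F(t,\xi,\rd y)$ from $[0,t_*]\times I$ to $\R$, with one of the equivalent norms
\[
\|F\|_\beta=\sup_{t,\xi}e^{-\beta t}\|F(t,\xi)\|_{\mathrm{TV}},\qquad\beta\ge0 .
\]
It\^o's formula for $P_{t-s}\varphi(Y^\xi_s)$ shows that $F(t,\xi)=\law(Y^\xi_t)$ is a fixed point of
\begin{align*}
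\mathcal K(F;\mu,\nu)(t)=P_t\delta_x&-\int_0^t\partial_yP_{t-s}\Big[\big(\mu+W\langle F(s),\nu\rangle\big)F(s)\Big]\rd s\\
&+\int_0^tP_{t-s}\Big[\langle F(s),\nu\rangle\,\delta_0-\nu F(s)\Big]\rd s .
\end{align*}
On measures with the total variation norm, $P_t$ has norm $1$ and $\partial_yP_t$ has norm at most $Ct^{-1/2}$. So $\mathcal K$ is a continuous polynomial map from $\mathcal X\times C_b(\R)^2$ to $\mathcal X$. If $\|F\|_0\le2$ and $(\mu,\nu)$ stays in a bounded set, the derivative $D_F\mathcal K$ has operator norm, for $\|\cdot\|_\beta$, at most
\[
C\int_0^{t_*}s^{-1/2}e^{-\beta s}\,\rd s\le\frac12
\]
when $\beta$ is large. Hence there is at most one fixed point in the convex set $\{\|F\|_0\le2\}$, and $\mathrm{Id}-D_F\mathcal K$ is invertible there.

We use the analytic implicit function theorem \cite[\S15]{De}: near a zero of an analytic map between Banach spaces at which one partial derivative is invertible, the zeros form the graph of an analytic map. Near each point of $\mathcal C$, it gives a fixed point that is analytic in $(\mu,\nu)\in C_b(\R)^2$. The law of $Y$ has $\|F\|_0=1$, so by uniqueness it coincides with this fixed point for nearby coefficients in $\mathcal C$.

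For $t\le t_*$ and $\varphi\in C_b(\R)$, the function $(\mu,\nu)\mapsto\langle\bar f(t)-\bar f'(t),\varphi\rangle$ is therefore continuous on the convex set $\mathcal C$, and real analytic on every closed segment in it. Continuity shows that $\mathcal D$ is open. By part (i), one of these functions is non-zero at some point of $\mathcal C$. On the segment joining that point to any other, it has finitely many zeros. So $\mathcal D$ is dense.
\end{proof}

\subsection{The weights must vanish}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Take $\nu=1$, so that the $Z^j$ are independent Poisson processes that do not depend on the potentials. We rescale time as in Section~\ref{sec:phase}. By Lemma~\ref{lem:one}, with the Brownian integral included in $U$, replacing $\lambda^{-1/2}\sigma_0$ by $0$ changes each $X^i$ by $O(\lambda^{-1/2})$ in $\E\,d_t$, uniformly in $i$ and $N$. Proposition~\ref{prop:mf}(ii) does the same for the limit. Thus $\bar f_N(t)\to\bar f(t)$ for $\sigma=0$, $\nu=1$, all $\mu\in C_b^\infty$ and all $t\ge0$. The convergence is narrow, since the limit is a probability measure.

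Fix $\varepsilon>0$. Let $M=\|W\|+1$, where $W$ is the kernel on $I_\infty$. Choose a smooth $\mu$ with $|\mu|\le M$ and $\mu(x)=-M\operatorname{sign}x$ for $|x|\ge\varepsilon$. A limiting neuron receives a drift of size at most $\|W\|$ from the others. It therefore stays in $[-\varepsilon,\varepsilon]$ after its first spike, and
\[
\bar f(t)\big(\{|x|>\varepsilon\}\big)\le e^{-t}.
\]

Let $A_N$ be the set of those $i$ for which $|w_{i,j;N}|\ge5\varepsilon$ for some $j$. Fix such $i$ and $j$, and put $\theta=\varepsilon/(2M+2\Lambda)$. On $(t,t+\theta]$ consider three independent events: $j$ fires exactly once, $i$ does not fire, and
\[
M\theta+\sum_{l\ne j}|w_{i,l;N}|\,(Z^l_{t+\theta}-Z^l_t)\le\varepsilon .
\]
The last has probability at least $\frac12$ by Markov's inequality. When all three occur, $|X^i_{t+\theta}-X^i_t|\ge4\varepsilon$. Hence
\[
\Pb(|X^i_t|\ge2\varepsilon)+\Pb(|X^i_{t+\theta}|\ge2\varepsilon)\ge\tfrac12\,\theta e^{-2\theta}.
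\]
Summing over $i\in A_N$ and applying the portmanteau theorem to the closed set $\{|x|\ge2\varepsilon\}$, we get
\[
\limsup_N\frac{|A_N|}N\le4\,\theta^{-1}e^{2\theta}e^{-t}.
\]
As $t$ is arbitrary, $|A_N|/N\to0$. Finally $\frac1N\sum_{i,j}w_{i,j;N}^2\le5\varepsilon\Lambda+\Lambda^2|A_N|/N$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Prescribed coefficients}\label{sec:stationary}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(ii)]
Consider one neuron started from $0$ with input $H(t)=ht$, where $h\ge\|\mu\|_\infty+1$. Let $S$ be its first firing time and $\hat Y$ the same diffusion without resets, so that $\hat Y_s\ge s+\sigma B_s$. Choose $c,R>0$ with $\nu\ge c$ on $[R,\infty)$. If $s\ge4R$ and $\sup_{s'\le s}|\sigma B_{s'}|\le s/4$, then $\hat Y\ge R$ on $[s/2,s]$. Hence, for $s\ge4R$,
\[
\Pb(S>s)=\E\,e^{-\int_0^s\nu(\hat Y_{s'})\,\rd s'}\le e^{-cs/2}+2e^{-s/(32\sigma^2)} .
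\]
The neuron restarts from $0$ at each spike. So it has the invariant probability
\[
\rho_h(\varphi)=\frac1{\E S}\,\E\int_0^S\varphi(\hat Y_s)\,\rd s,\qquad\text{with firing rate}\quad\rho_h(\nu)=\frac1{\E S}>0 .
\]
We also have $\E\,e^{2a|\hat Y_s|}\le2e^{C(a+a^2)s}$. By the Cauchy--Schwarz inequality, $\rho_h$ has an exponential moment of some order $a>0$.

Take two such inputs $h_1\ne h_2$, with invariant laws $\rho_1,\rho_2$ and rates $J_1,J_2$. Then $\rho_1\ne\rho_2$. Otherwise, subtracting the stationary equations would give $\partial_x\rho_1=0$, which is impossible for a probability measure on $\R$.

Split $[0,1]$ into two halves $A_1,A_2$, and let $\lambda_\alpha$ be the uniform probability on $A_\alpha$. For $\xi\in A_\alpha$, set
\[
f_0(\xi)=\rho_\alpha,\qquad w(\xi,\cdot)=\frac{h_\alpha}{J_\alpha}\lambda_\alpha,\qquad w'(\xi,\cdot)=\frac{h_\alpha}{J_1}\lambda_1 .
\]
With either kernel, $f_0$ produces the constant input $h_\alpha$ on $A_\alpha$. By uniqueness in Proposition~\ref{prop:mf}, both solutions are $f(t)=f_0$. However, their observables for $|T|=2$ differ by
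\[
\frac{h_2}2\,\rho_2\otimes\Big(\frac{\rho_2}{J_2}-\frac{\rho_1}{J_1}\Big),
\]
which is non-zero because $\rho_1$ and $\rho_2$ are distinct probability measures.

For even $N$, split the neurons into two equal groups, with independent initial potentials of law $\rho_\alpha$ in group $\alpha$. If $4$ divides $N$, a neuron of group $\alpha$ receives the weight $2h_\alpha/(NJ_\alpha)$ from each other neuron of its group. Otherwise it receives the weight $2h_\alpha/(NJ_1)$ from each other neuron of group $1$. All remaining weights are zero. The two subsequences satisfy \eqref{eq:init} for $(w,f_0)$ and $(w',f_0)$ respectively, so $\tau_N(T)(0)$ has no limit for $|T|=2$. By Theorem~\ref{thm:general}(ii), $\bar f_N(t)\wsto\frac12(\rho_1+\rho_2)$ along both, for every $t\ge0$.
\end{proof}

\end{document}
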